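\documentclass[reqno,10pt]{amsart}

\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{MainTheorem}{Theorem}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}

\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}

\title{The dual isoperimetrix as a level set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bernig's theorem on the dual isoperimetrix, by writing the dual surface area of a star body as
the integral of a fixed function over that body. A second comparison with a level set leads to a self-contained proof of
his sharp bound for the dual Busemann area of the unit sphere.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

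On a finite-dimensional normed space, Lebesgue measure is determined only up to a positive factor. A {\it definition of
volume} $\mu$ is a consistent rule for choosing this factor. The standard examples are the {\it Busemann volume} $\mu^b$
and the {\it Holmes-Thompson volume} $\mu^{ht}$. Every $\mu$ has a dual $\mu^*$, and duality exchanges these two
examples. Precise definitions are given in Section \ref{sec_background}.

Let $V$ be a normed space of dimension $n \geq 2$ with unit ball $B$. Applying $\mu$ to the tangent hyperplanes of a
convex body $K$, viewed as subspaces of $V$, gives a surface area $A_\mu(K)$. If $\mu$ is convex, this area is a mixed
volume of $K$ with a fixed body $\mathbb{I}_\mu B$. This is the {\it isoperimetrix} of Busemann \cite{busemann}, whose
homothets minimize area for given volume.

If $S$ is a smooth star body, the tangent space at $p \in \partial S$ may instead be viewed as the quotient $V/\R p$.
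The resulting Finsler metric was studied by Faifman \cite{faifman}. Its $\mu$-volume is the {\it dual surface area}
$\tilde A_\mu(S)$. Bernig \cite{bernig} showed that this functional belongs to Lutwak's theory of dual mixed volumes
$\tilde V$ \cite{lutwak}. Our purpose is to simplify the proof of his main theorem, which reads as follows. Volumes in
$V$ are normalized by $\mu$, and volumes in $V^*$ by $\mu^*$.

\begin{MainTheorem}[Bernig] \label{thm_main}
For every definition of volume $\mu$, the following hold.
\begin{enumerate}
\item There is a unique star body $\tilde{\mathbb{I}}_\mu B \subset V$, the \emph{dual isoperimetrix}, with
\begin{displaymath}
\tilde A_\mu(S)=n \tilde V(S[n-1],\tilde{\mathbb{I}}_\mu B)
\end{displaymath}
for all smooth star bodies $S$. In particular, $\tilde A_\mu$ extends continuously to all star bodies.
\item Among star bodies of prescribed volume, $\tilde A_\mu$ is maximized by the dilate of $\tilde{\mathbb{I}}_\mu B$
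having this volume, and by no other body.
\item If $\mu^*$ is convex, then $\tilde{\mathbb{I}}_\mu B=(\mathbb{I}_{\mu^*}B^\circ)^\circ$.
\end{enumerate}
\end{MainTheorem}

In the next statement, $\Pi^\circ$ is the polar projection body, $I$ is the intersection body, and $\omega_k$ is the
volume of the Euclidean unit ball in $\R^k$.

\begin{Corollary}[Bernig] \label{cor_examples}
$\tilde{\mathbb{I}}_{\mu^b}B=\omega_{n-1}\Pi^\circ B$ and
$\tilde{\mathbb{I}}_{\mu^{ht}}B=\omega_{n-1}^{-1}I(B^\circ)$.
\end{Corollary}

The proof in \cite{bernig}, the only earlier one we know, is not long, but it is indirect. It constructs the body from
$\mu^*$ and an isomorphism $V \cong \Lambda^{n-1}V^*$, returns to $\mu$ by computing a supremum over covectors, and then
invokes a contour integral formula and the dual Minkowski inequality. We need none of these steps. We take as radial
function $\rho(u)$ the density of $\mu$ on $V/\R u$. Then (1) is a computation in polar coordinates, which also gives
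\begin{displaymath}
\tilde A_\mu(S)=(n-1)\int_S \rho(x)\,dx.
\end{displaymath}
Statement (2) holds because, for given volume, such an integral is largest on a superlevel set of the integrand. This
observation is the familiar bathtub principle \cite[Theorem 1.14]{lieb_loss}. Duality enters only in (3), where we use,
as Bernig does, that quotients are dual to subspaces.

The same principle gives access to the second theorem of \cite{bernig}, whose planar case had been conjectured in
\cite{faifman}.

\begin{MainTheorem}[Bernig] \label{thm_sphere}
We have $\tilde A_{\mu^b}(B) \leq n\omega_n$, with equality if and only if $B$ is a centered ellipsoid.
\end{MainTheorem}

Bernig reduces this to Petty's projection inequality \cite{petty} and its equality case, which he quotes. We keep his
reduction and supply a short proof of both. Proofs of Petty's inequality by Steiner symmetrization are due to Lutwak,
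Yang and Zhang \cite{lyz} and to Milman and Yehudayoff \cite[Section 8.2]{milman_yehudayoff}. The idea of symmetrizing a
second body along with the first is also known. The closest instance is in Paouris, Pivovarov and Tatarko \cite{ppt}, who
rearrange both $K$ and $\Pi^\circ K$; see \cite{haddad_ludwig, zhang_qiu} for fractional analogues. In our version, one
integral over an interval yields the inequality and the equality case together.

\section{Volumes and the classical isoperimetrix}
\label{sec_background}

This section fixes notation. The material on volumes can be found in \cite{alvarez_thompson}, and that on convex bodies
in \cite{schneider}.

\begin{Definition}
A definition of volume $\mu$ equips the line $\Lambda^kW$ with a norm $\mu_W$, for every normed space $W$ of finite
dimension $k$. It gives Euclidean spaces their usual volume, it is continuous in the Banach-Mazur distance, and it is
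monotone: a linear map of norm at most $1$ between spaces of equal dimension does not increase volume. The dual
definition $\mu^*$ is obtained by letting $\mu^*_{W^*}$ be the norm dual to $\mu_W$.
\end{Definition}

Suppose that $W$ also carries an auxiliary scalar product, by which we identify the vector spaces $W^*$ and $W$. Then
$\mu_W$ is a positive multiple of Euclidean volume, and we denote the factor by $\delta_\mu(W)$. On a line, the norm dual
to $c|\cdot|$ is $c^{-1}|\cdot|$. Hence
\begin{equation} \label{eq_duality}
\delta_{\mu^*}(W^*)=\frac{1}{\delta_\mu(W)}.
\end{equation}
If $C$ is the unit ball of $W$, the two standard examples are given by
\begin{equation} \label{eq_examples}
\delta_{\mu^b}(W)=\frac{\omega_k}{\vol_k C}, \qquad \delta_{\mu^{ht}}(W)=\frac{\vol_k C^\circ}{\omega_k}.
\end{equation}

From now on $V=\R^n$, with coordinates chosen so that $\delta_\mu(V)=1$. By \eqref{eq_duality}, both $\mu_V$ and
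$\mu^*_{V^*}$ are then the standard Lebesgue measure $\vol$. We write $\|\cdot\|$ for the norm of $V$. The length
$|\cdot|$, the sphere $\Sph$, orthogonality and surface integrals refer to the standard scalar product.

A {\it star body} is a set $S=\{ru: u \in \Sph,\ 0 \leq r \leq \rho_S(u)\}$, where the radial function $\rho_S$ is
positive and continuous. It is called smooth if $\rho_S$ is smooth, and convergence of star bodies means uniform
convergence of radial functions. The only dual mixed volume we need is
\begin{equation} \label{eq_dual_mixed}
\tilde V(S[n-1],T)=\frac1n \int_{\Sph}\rho_S^{n-1}\rho_T\,du.
\end{equation}
If $K$ is a convex body with support function $h_K$ and the origin in its interior, its polar satisfies
$\rho_{K^\circ}=1/h_K$.

Give each hyperplane $u^\perp$ the norm induced from $V$. The surface area of a convex body $K$ with outer unit normal
$\nu$ is $A_\mu(K)=\int_{\partial K}\delta_\mu(\nu^\perp)$. One calls $\mu$ {\it convex} if, for every $V$, the
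$1$-homogeneous extension of $u \mapsto \delta_\mu(u^\perp)$ is a norm. (This extension is the area density on
$\Lambda^{n-1}V$, read through the Hodge star.) The isoperimetrix is then the symmetric convex body with
\begin{equation} \label{eq_isoperimetrix}
h_{\mathbb{I}_\mu B}(u)=\delta_\mu(u^\perp), \quad u \in \Sph.
\end{equation}
Indeed, the formula $nV(K[n-1],L)=\int_{\partial K}h_L(\nu)$ for mixed volumes shows that this body has the
characteristic property $A_\mu(K)=nV(K[n-1],\mathbb{I}_\mu B)$.

Finally, let $K|u^\perp$ denote the orthogonal projection of $K$. The projection body and the intersection body are
defined by $h_{\Pi K}(u)=\vol_{n-1}(K|u^\perp)$ and $\rho_{IK}(u)=\vol_{n-1}(K \cap u^\perp)$ for $u \in \Sph$, and
$\Pi^\circ K:=(\Pi K)^\circ$.

\section{The dual isoperimetrix}

For $u \in \Sph$, let $W_u$ be the hyperplane $u^\perp$ with the norm
\begin{displaymath}
\|w\|_u:=\min_{t \in \R}\|w+tu\|.
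\end{displaymath}
Its unit ball is $B|u^\perp$, and orthogonal projection identifies the normed space $V/\R u$ with $W_u$.

\begin{Definition}
Let $S$ be a smooth star body. At $p \in \partial S$, pull back the volume $\mu_{V/\R p}$ by the isomorphism
$T_p\partial S \to V/\R p$. The integral of the resulting density over $\partial S$ is $\tilde A_\mu(S)$.
\end{Definition}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Set
\begin{equation} \label{eq_rho}
\rho(u):=\delta_\mu(W_u), \quad u \in \Sph.
\end{equation}
A rotation $R$ with $Ru=v$ maps $W_u$ to $W_v$, preserves Euclidean volume and satisfies
$\|Rw\|_v \leq \|R\|\,\|w\|_u$, where $\|R\|$ is the operator norm on $V$. Monotonicity of $\mu$, applied to $R/\|R\|$,
gives $\rho(v) \leq \|R\|^{n-1}\rho(u)$. For nearby $u$ and $v$, in either order, we may take $R$ near the identity. So
$\rho$ is continuous, and it is the radial function of a star body $T$.

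(1) Parametrize $\partial S$ by $u \mapsto \rho_S(u)u$. The differential sends $w \in u^\perp$ to
$\rho_S(u)w+d\rho_S(w)u$, which equals $\rho_S(u)w$ modulo $\R u$. Therefore
\begin{equation} \label{eq_polar}
\tilde A_\mu(S)=\int_{\Sph}\rho_S^{n-1}\rho\,du=n\tilde V(S[n-1],T),
\end{equation}
and we put $\tilde{\mathbb{I}}_\mu B:=T$. These integrals determine $\rho$, since $\rho_S^{n-1}$ can be any positive
smooth function. The right hand side is continuous in $S$, so \eqref{eq_polar} extends to all star bodies.

(2) Extend $\rho$ by $\rho(ru)=\rho(u)/r$ for $r>0$. In polar coordinates, \eqref{eq_polar} says that
$\tilde A_\mu(S)=(n-1)\int_S\rho\,dx$. Choose $\lambda>0$ with $\vol(\lambda T)=\vol(S)$. The function $\rho-1/\lambda$
is positive inside $\lambda T$ and negative outside. Hence
\begin{displaymath}
\frac{\tilde A_\mu(\lambda T)-\tilde A_\mu(S)}{n-1}
=\int_{\lambda T}\Big(\rho-\frac1\lambda\Big)-\int_S\Big(\rho-\frac1\lambda\Big)
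=\int_{S \triangle \lambda T}\Big|\rho-\frac1\lambda\Big| \geq 0.
\end{displaymath}
Equality forces the symmetric difference $S \triangle \lambda T$ to be a null set, which for star bodies means
$S=\lambda T$.

(3) A functional $\xi \in u^\perp$ has the same maximum on $B|u^\perp$ as on $B$. Thus $W_u^*$ is the hyperplane
$u^\perp$ with the norm induced from $V^*$. By \eqref{eq_isoperimetrix} and \eqref{eq_duality},
\begin{displaymath}
h_{\mathbb{I}_{\mu^*}B^\circ}(u)=\delta_{\mu^*}(W_u^*)=\frac{1}{\rho(u)},
\end{displaymath}
so $T$ is the polar of $\mathbb{I}_{\mu^*}B^\circ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_examples}]
The unit balls of $W_u$ and $W_u^*$ are $B|u^\perp$ and $B^\circ \cap u^\perp$. By \eqref{eq_examples} and
\eqref{eq_rho}, $\rho=\omega_{n-1}/h_{\Pi B}$ for $\mu^b$, and $\rho=\rho_{I(B^\circ)}/\omega_{n-1}$ for $\mu^{ht}$.
\end{proof}

\section{The dual surface area of the unit sphere}

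For a convex body $K$, the norm $N_K:=h_{\Pi K}$ has unit ball $\Pi^\circ K$. Fubini's theorem and Cauchy's projection
formula give
\begin{equation} \label{eq_cauchy}
N_K(x)=\vol(K+[0,x])-\vol(K)=\frac12\int_{\partial K}|\langle x,\nu\rangle|.
\end{equation}
The function $1-N_K$ is nonnegative exactly on $\Pi^\circ K$. So for every convex body $L$,
\begin{equation} \label{eq_level}
\int_L(1-N_K) \leq \int_{\Pi^\circ K}(1-N_K)=\frac{\vol(\Pi^\circ K)}{n+1},
\end{equation}
where the last step uses polar coordinates.

Fix $u \in \Sph$ and write $\R^n=u^\perp \times \R$. With $D=K|u^\perp$, we have
\begin{displaymath}
K=\{(z,t): z \in D,\ |t-m(z)| \leq l(z)\},
\end{displaymath}
where $l+m$ and $l-m$ are concave. In particular $l$ and $m$ are locally Lipschitz in the interior of $D$. Replacing $m$
by $0$ gives the {\it Steiner symmetral} $K'$, a convex body of the same volume.

\begin{Lemma} \label{lem_steiner}
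We have $\vol(\Pi^\circ K) \leq \vol(\Pi^\circ K')$. If equality holds, then $m$ is affine in the interior of $D$.
\end{Lemma}

\begin{proof}
The boundary of $K$ consists of the graphs of $m \pm l$ and a part lying over $\partial D$. Insert this into
\eqref{eq_cauchy} and use $\frac12(|\alpha+\beta|+|\alpha-\beta|)=\max(|\alpha|,|\beta|)$ to get
\begin{equation} \label{eq_graphs}
N_K(y,s)=\int_D\max\big(|s-\langle y,\nabla m(z)\rangle|,\ |\langle y,\nabla l(z)\rangle|\big)\,dz+C(y).
\end{equation}
The contribution $C(y)=\int_{\partial D}l\,|\langle y,\nu_D\rangle|$ of the last part depends neither on $s$ nor on $m$.

For $c,r \geq 0$, consider the even function
\begin{displaymath}
\Phi_{c,r}(b):=\int_{-r}^r\max(|s+b|,c)\,ds.
\end{displaymath}
Its derivative at $b>0$ is $\max(r+b,c)-\max(|r-b|,c)$. This is nonnegative, and it is positive if $c<r$. Thus
$\Phi_{c,r}(b) \geq \Phi_{c,r}(0)$, with strict inequality when $c<r$ and $b \neq 0$.

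Write $L:=\Pi^\circ K=\{(y,s): y \in E,\ |s-a(y)| \leq r(y)\}$, and let $L'$ be its Steiner symmetral. By
\eqref{eq_graphs} for $K$ and for $K'$,
\begin{equation} \label{eq_difference}
\int_LN_K-\int_{L'}N_{K'}=\int_E\int_D\big(\Phi_{c,r}(b)-\Phi_{c,r}(0)\big)\,dz\,dy \geq 0,
\end{equation}
where $b=a(y)-\langle y,\nabla m(z)\rangle$, $c=|\langle y,\nabla l(z)\rangle|$ and $r=r(y)$. Together with
\eqref{eq_level}, this yields
\begin{displaymath}
\frac{\vol(\Pi^\circ K)}{n+1}=\int_L(1-N_K) \leq \int_{L'}(1-N_{K'}) \leq \frac{\vol(\Pi^\circ K')}{n+1}.
\end{displaymath}

Suppose that equality holds. Then for almost every $z$, the integrand in \eqref{eq_difference} vanishes for almost every
$y$. Fix such a $z$. As $y \to 0$ we have $c \to 0$, whereas $r(y)$ stays bounded away from $0$ because the origin is
interior to $L$. So $c<r$ for small $y$, and consequently
\begin{displaymath}
a(y)=\langle y,\nabla m(z)\rangle \quad \text{for almost all sufficiently small } y.
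\end{displaymath}
The left hand side does not involve $z$. Hence $\nabla m$ is almost everywhere equal to a constant, and the locally
Lipschitz function $m$ is affine.
\end{proof}

We now use two standard facts \cite{schneider}. By John's theorem, a convex body contains a unique ellipsoid of maximal
volume, and lies in the $n$-fold enlargement of this ellipsoid about its center. By Blaschke's selection theorem, the
convex bodies lying between two given balls form a compact set in the Hausdorff metric.

\begin{Theorem}[Petty \cite{petty}] \label{thm_petty}
Every convex body $K \subset \R^n$ satisfies
\begin{displaymath}
P(K):=\vol(K)^{n-1}\vol(\Pi^\circ K) \leq (\omega_n/\omega_{n-1})^n,
\end{displaymath}
and equality characterizes ellipsoids.
\end{Theorem}

\begin{proof}
By \eqref{eq_cauchy}, $N_{AK+p}(Ax)=|\det A|\,N_K(x)$ for invertible linear $A$ and $p \in \R^n$, so $P$ is affinely
invariant. It is continuous, because $N_K$ is monotone and homogeneous in $K$. By the two facts above, $P$ attains its
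maximum.

Let $K$ be any maximizer, placed so that its John ellipsoid is the Euclidean unit ball. For each $u \in \Sph$, equality
must hold in Lemma \ref{lem_steiner}. Hence $(z,t) \mapsto (z,2m(z)-t)$ extends from the interior of $K$ to an affine
reflection of $\R^n$ in direction $u$ which preserves $K$. It then preserves the John ellipsoid, so it is the orthogonal
reflection in $u^\perp$. Any two distinct unit vectors are exchanged by such a reflection, and therefore $K$ is a ball.
(This is the usual argument for the Bertrand-Brunn characterization of ellipsoids.) For the unit ball,
$N_K=\omega_{n-1}|\cdot|$, which gives the value of the maximum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sphere}]
For $\mu=\mu^b$ we have $\vol(B)=\omega_n$ and $T=\omega_{n-1}\Pi^\circ B$. Choose $\lambda$ with
$\vol(\lambda T)=\vol(B)$. By Theorem \ref{thm_main} and Theorem \ref{thm_petty},
\begin{displaymath}
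\tilde A_{\mu^b}(B) \leq \tilde A_{\mu^b}(\lambda T)=n\lambda^{n-1}\vol(T)=n\omega_{n-1}P(B)^{1/n} \leq n\omega_n.
\end{displaymath}
If equality holds, then $B$ is an ellipsoid, and it is centered since $B=-B$. Conversely, if $B$ is a centered ellipsoid,
we may choose coordinates in which it is the Euclidean unit ball. Then $\rho=1$ on $\Sph$, and \eqref{eq_polar} gives
$\tilde A_{\mu^b}(B)=n\omega_n$.
\end{proof}

\end{document}
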